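\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\scshape Infinite matroid union with prescribed ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider base packing and base covering for $\Psi$-matroids. These arise from a locally finite graph, or from a locally finite tree of finite matrices, when circuits may pass through a prescribed Borel set $\Psi$ of ends. In general they have both infinite circuits and infinite cocircuits.

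We prove a compactness theorem for them: a finite family of $\Psi$-matroids over a common tree has disjoint bases as soon as it does so on every set that accumulates at no end in $\Psi$. From this we deduce the Packing/Covering conjecture for all such families, with no bound on the size of the separations, and also for families that use two nested sets of ends. The corresponding cases of the matroid intersection conjecture follow.

As an application we characterize, for every Borel set $\Psi$, the locally finite graphs with $k$ edge-disjoint $\Psi$-trees. The case in which $\Psi$ contains all ends is the tree-packing theorem of Diestel and Tutte.
\end{abstract}

\section{Introduction}

Which parts of the theory of matroid union survive for the infinite matroids of~\cite{axioms}? Aigner-Horev, Carmesin and Fr\"ohlich~\cite{union} showed that the union of two infinite matroids need not be a matroid. They also proved a base covering theorem for finitary matroids and a base packing theorem for co-finitary ones. In both, compactness reduces the problem to finite sets.

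Bowler and Carmesin~\cite{BCpc} then found a form of the rank formula for union that makes sense whether or not the union is a matroid. Let $M_1,\dots,M_k$ be matroids on $E$. A \emph{packing} consists of pairwise disjoint spanning sets, one for each $M_i$. A \emph{covering} consists of independent sets, one for each $M_i$, whose union is $E$. The family \emph{satisfies Packing/Covering} if $E$ has a partition $P\cup C$ such that the restrictions $M_i|P$ have a packing and the contractions $M_i.C=M_i/P$ have a covering. The conjecture that this always holds is equivalent to the matroid intersection conjecture for arbitrary matroids~\cite{BCpc}.

In that generality both conjectures were recently refuted~\cite{OpenAI}, using direct sums of infinite uniform matroids.\footnote{The preprint~\cite{Zypen} claims the unrestricted intersection conjecture. That claim is incompatible with~\cite{OpenAI}, and we do not use it.} On the positive side, Jo\'o~\cite{Joo1,Joo2} proved them for countable matroids that are direct sums of a finitary and a co-finitary matroid.

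The standard examples between these two extremes are the $\Psi$-matroids. Let $G$ be a locally finite graph and $\Psi$ a set of its ends. A \emph{$\Psi$-tree}~\cite{DP} is a maximal edge set containing no topological circle all of whose ends lie in $\Psi$. For $\Psi=\emptyset$ these are the ordinary spanning trees. When $\Psi$ contains all ends they are the topological spanning trees. For every Borel set $\Psi$ they are the bases of a matroid $M_\Psi(G)$~\cite{BCdet}.

For matroids of this kind Packing/Covering was proved in~\cite{BCtrees}, see also~\cite{Carmesin}, for pairs that have a common decomposition into finite parts along $2$-separations. To our knowledge nothing comparable was known for larger separations, even for two copies of $M_\Psi(G)$. The purpose of this paper is to treat separations of arbitrary, and unbounded, finite order.

\subsection{Our results}

We state our results here and postpone the formal definitions to Section~\ref{sec:pre}. Fix a partition of $E$ into finite sets indexed by the nodes of a locally finite tree $T$. A \emph{$\Psi$-matroid} is obtained by gluing finite matrices over a finite field along $T$, and allowing circuits to accumulate only at the ends in $\Psi$. The matroids $M_\Psi(G)$ are examples. Minors of $\Psi$-matroids are $\Psi$-matroids, and their duals are $\Psi^c$-matroids, where $\Psi^c$ is the complement of $\Psi$. In each of the following statements, all matroids are taken over the same tree and the same partition.

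Our main result is the following.

\begin{thm}\label{thm:pc}\emph{[Packing/Covering theorem]}\\
Let $\Psi\subseteq\Psi'$ be Borel sets of ends. Every finite family of matroids, each of which is a $\Psi$-matroid or a $\Psi'$-matroid, satisfies Packing/Covering.
\end{thm}

In particular, this holds for any finite number of copies of $M_\Psi(G)$, and for any finite family of minors of $M_\Psi(G)$ with a common ground set.

\begin{cor}\label{cor:int}
Let $M$ be a $\Psi$-matroid and $N$ a $\Phi$-matroid, where $\Psi$ and $\Phi$ are Borel sets that are disjoint or together contain all ends. Then $M$ and $N$ have a common independent set $I$ with a partition $I=I_M\cup I_N$ such that $\cl_M(I_M)\cup\cl_N(I_N)=E$.
\end{cor}

So $\Psi$ is an arbitrary Borel set whenever $\Phi$ is empty or consists of all ends, that is, in the finitary and the co-finitary case for $N$.

Theorem~\ref{thm:pc} rests on a compactness theorem, which needs no relation between the sets of ends. We write $\partial X$ for the set of ends at which a set $X\subseteq E$ accumulates.

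\begin{thm}\label{thm:compact}\emph{[Compactness theorem]}\\
For $i=1,\dots,k$ let $\Psi_i$ be a Borel set of ends and $M_i$ a $\Psi_i$-matroid.
\begin{enumerate}[\rm(i)]
\item The $M_i$ have a packing if and only if the $M_i.X$ have a packing for every $X\subseteq E$ with $\partial X\cap\bigcap_i\Psi_i=\emptyset$.
\item The $M_i$ have a covering if and only if the $M_i|X$ have a covering for every $X\subseteq E$ with $\partial X\subseteq\bigcup_i\Psi_i$.
\end{enumerate}
\end{thm}

Part (ii), applied to restrictions, describes the union $M_1\vee\dots\vee M_k$ even when it is not a matroid: a set belongs to the union if all its subsets $X$ with $\partial X\subseteq\bigcup_i\Psi_i$ do. If every $\Psi_i$ contains all ends in (i), or every $\Psi_i$ is empty in (ii), then the sets $X$ are just the finite sets. These are the two situations treated in~\cite{union}. In between, the solutions do not form a closed set, and we replace topological compactness by Borel determinacy.

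We do not prove Packing/Covering for incomparable sets of ends. For $2$-separations this case is covered by~\cite{BCtrees}, and in general it remains open. The next proposition shows that it cannot be settled merely by sharpening Theorem~\ref{thm:compact}.

\begin{pro}\label{pro:tight}
There are complementary Borel sets $\Psi_1,\Psi_2$, a $\Psi_1$-matroid $M_1$ and a $\Psi_2$-matroid $M_2$ that have no packing, although $M_1.X$ and $M_2.X$ have a packing whenever $\partial X\subseteq\Psi_1$ or $\partial X\subseteq\Psi_2$.
\end{pro}

Finally, we return to graphs. For $X\subseteq E(G)$, let $G.X$ be the multigraph obtained by contracting every component of $G-X$ to a vertex.

\begin{thm}\label{thm:graphs}
Let $G$ be a connected locally finite graph, $\Psi$ a Borel set of its ends, and $k$ a positive integer.
\begin{enumerate}[\rm(i)]
\item $G$ has $k$ edge-disjoint $\Psi$-trees if and only if $G.X$ has $k$ edge-disjoint ordinary spanning trees for every edge set $X$ whose closure contains no end in $\Psi$.
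\item $E(G)$ is a union of $k$ $\Psi$-trees if and only if every edge set whose closure contains no end outside $\Psi$ can be covered by $k$ topological spanning trees of $G$.
\item Any $k$ copies of $M_\Psi(G)$ satisfy Packing/Covering.
\end{enumerate}
\end{thm}

When $\Psi$ contains all ends, the multigraphs $G.X$ in (i) are finite, and we recover the theorem of Diestel and Tutte~\cite[Section 8.5]{Diestel}. In general infinite sets $X$ are needed, as the graphs of Aharoni and Thomassen~\cite{AT} show for $\Psi=\emptyset$.

\section{Preliminaries}\label{sec:pre}

We follow~\cite{Diestel} for graphs and~\cite{axioms} for matroids. We shall use that a set is spanning if and only if it meets every cocircuit, and that the cocircuits of $M.X$ are the cocircuits of $M$ contained in $X$.

Throughout, $T$ is a locally finite tree with root $r$, and $(E_t\mid t\in V(T))$ is a partition of $E$ into finite, possibly empty, sets. The set of children of $t$ is $\ch(t)$. The union of the sets $E_s$, over $t$ and all its descendants $s$, is $E^t$. We identify the ends of $T$ with the rays starting at $r$. For $X\subseteq E$, let $\partial X$ be the set of ends $\omega$ such that $X$ meets $E^t$ for every node $t$ of $\omega$. By K\"onig's infinity lemma, $\partial X=\emptyset$ if and only if $X$ is finite.

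A \emph{presentation} over a finite field $\F$ assigns to each node $t$ a space $U_t=\F^{d_t}$, where $d_t$ is finite and $d_r=0$, and a subspace
\[
V_t\ \subseteq\ \F^{E_t}\times U_t\times\prod_{s\in\ch(t)}U_s .
\]
A \emph{vector} is a pair $(x,u)\in\F^E\times\prod_t U_t$ such that for every $t$ its \emph{local part} $(x|E_t,\,u_t,\,(u_s)_{s\in \ch(t)})$ lies in $V_t$. Its \emph{support} is $\supp x$. An end $\omega$ is an \emph{end of the vector} if every node of $\omega$ has a descendant at which the local part is non-zero. A \emph{$\Psi$-vector} is a vector all of whose ends lie in $\Psi$.

The \emph{dual presentation} has the same spaces $U_t$. It replaces $V_t$ by the space of all $(y,w_t,(w_s))$ such that
\begin{equation}\label{eq:orth}
u_t\cdot w_t\ =\ x\cdot y+\sum_{s\in\ch(t)}u_s\cdot w_s
\qquad\text{for all }(x,u_t,(u_s))\in V_t .
\end{equation}
Its vectors are called \emph{covectors}. Presentations are the representable trees of matroids of Bowler and Carmesin, up to a choice of signs. They proved the following.

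\begin{thm}[{\cite[Sections 4, 7 and 8]{BCdet}}]\label{thm:BC}
Given a presentation and a Borel set $\Psi$ of ends, there is a matroid on $E$ whose circuits are the minimal non-empty supports of $\Psi$-vectors and whose cocircuits are the minimal non-empty supports of $\Psi^c$-covectors. The support of every $\Psi$-vector is a union of circuits, and that of every $\Psi^c$-covector is a union of cocircuits.
\end{thm}

We call these matroids \emph{$\Psi$-matroids}. Different members of a family may have different presentations, over different fields. For a minor with ground set $Y$ we keep $T$ and use the parts $E_t\cap Y$. This does not change $\partial X$ for $X\subseteq Y$.

\begin{lem}\label{lem:basic}
Let $M$ be a $\Psi$-matroid with ground set $E$.
\begin{enumerate}[\rm(i)]
\item $M^*$ is a $\Psi^c$-matroid, and every minor of $M$ is a $\Psi$-matroid.
\item If $\partial E\cap\Psi=\emptyset$ then $M$ is finitary. If $\partial E\subseteq\Psi$ then $M$ is co-finitary.
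\end{enumerate}
\end{lem}

\begin{proof}
The dual presentation presents $M^*$. To delete a set $D$, replace each $V_t$ by its subspace of elements vanishing on $D\cap E_t$, and omit those coordinates. The new $\Psi$-vectors are the old ones that vanish on $D$. Contraction follows by duality.

Every circuit $O$ is the support of a $\Psi$-vector, so $\partial O\subseteq\Psi\cap\partial E$. If this set is empty then $O$ is finite. The last assertion is the dual one.
\end{proof}

Many finitary matroids fit this setting. Suppose that $N$ is represented by a map $\varphi$ from $E$ to a vector space over $\F$, and that all the spaces $U_t=\langle\varphi(E^t)\rangle\cap\langle\varphi(E\sm E^t)\rangle$ have finite dimension. Define $V_t$ by the equation $u_t=\sum_{e\in E_t}x_e\varphi(e)+\sum_{s\in\ch(t)} u_s$. The $\emptyset$-vectors then correspond to the finite linear dependencies, so $N$ is an $\emptyset$-matroid.

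We need two further results. One is Martin's theorem~\cite{Martin} that in every infinite two-player game of perfect information with a Borel winning condition, one player has a winning strategy. The other is a case of a theorem of Jo\'o.

\begin{thm}[{\cite[Theorem 1.2]{Joo2}}]\label{thm:Joo}
Every family of matroids on a common countable ground set, each of which is finitary or co-finitary, satisfies Packing/Covering.
\end{thm}

\section{Compactness}\label{sec:compact}

This section contains the proofs of Theorem~\ref{thm:compact} and Proposition~\ref{pro:tight}. Packings and coverings can be handled together as follows. Let $\A$ be a set of subsets of $\{1,\dots,k\}$. An \emph{$\A$-system} for $M_1,\dots,M_k$ consists of a spanning set $S_i$ of each $M_i$ such that
\begin{equation}\label{eq:A}
\{i\mid e\in S_i\}\in\A
\end{equation}
for every element $e$ of the ground set. If $\A$ consists of the sets of size at most one, the $\A$-systems are the packings. If $\A$ consists of all proper subsets, the $\A$-systems for the duals $M_i^*$ are obtained by taking complements in the coverings for the $M_i$.

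\begin{pro}\label{pro:system}
For $i=1,\dots,k$ let $\Psi_i$ be Borel and $M_i$ a $\Psi_i$-matroid. If the $M_i.X$ have an $\A$-system for every $X\subseteq E$ with $\partial X\cap\bigcap_i\Psi_i=\emptyset$, then the $M_i$ have an $\A$-system.
\end{pro}

We first check that this implies the compactness theorem.

\begin{proof}[Proof of Theorem~\ref{thm:compact} from Proposition~\ref{pro:system}]
If $S$ spans $M$ then $S\cap X$ spans $M.X$, and if $I$ is independent in $M$ then $I\cap X$ is independent in $M|X$. This gives both `only if' implications.

The `if' implication in (i) is the proposition for the first choice of $\A$ above. For (ii), apply the proposition to the $\Psi_i^c$-matroids $M_i^*$ with the second choice of $\A$. Here $M_i^*.X=(M_i|X)^*$, and $\partial X$ avoids $\bigcap_i\Psi_i^c$ exactly when it lies in $\bigcup_i\Psi_i$.
\end{proof}

\subsection{The game}

We prove Proposition~\ref{pro:system} by means of a game modelled on the circuit games of~\cite{BCdet} and the packing game of~\cite{BCtrees}. The difference from~\cite{BCtrees} lies in how a winning strategy of the second player is used. There it is converted into a strategy for a dual game, by a case analysis specific to $2$-separations. Here it only serves to single out a set $X$. For this, what matters is that the first player always has finitely many moves.

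Fix a presentation $(U^i_t,V^i_t)$ of each $M_i$. Two players, \emph{Builder} and \emph{Pathfinder}, move along a path $t_0=r,t_1,t_2,\dots$ in $T$. Builder chooses the sets $S_i$ on the parts visited, and makes claims about what can be spanned beyond each child. Initially $A^i_r=\emptyset$ for all $i$. In round $n$, with $t=t_n$, Builder chooses the following for every $i$.

\begin{enumerate}[(B1)]
\item The set $S_i\cap E_t$, so that (\ref{eq:A}) holds for all $e\in E_t$.
\item For each $s\in\ch(t)$, a set $A^i_s\subseteq U^i_s\sm\{0\}$ of \emph{claims}.
\item For each $a\in A^i_t$, a \emph{witness}. This is an element $(x,a,(u_s))$ of $V^i_t$ with $\supp x\subseteq S_i$ and $u_s\in A^i_s\cup\{0\}$ for all $s\in\ch(t)$.
\end{enumerate}
The move is legal only if it also satisfies the following condition.
\begin{enumerate}[(B4)]
\item For every $i$ and every $e\in E_t\sm S_i$ there are elements of $V^i_{t_0},\dots,V^i_{t_n}$, one from each space, with these three properties.
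\begin{itemize}
\item Consecutive elements agree in their shared coordinate in $U^i_{t_j}$.
\item Their coordinates in $E$ are non-zero at $e$ and zero outside $S_i+e$.
\item Their coordinate in $U^i_s$ lies in $A^i_s\cup\{0\}$ whenever $s$ is a child of some $t_j$ and $s\notin\{t_1,\dots,t_n\}$.
\end{itemize}
\end{enumerate}
Pathfinder then chooses a child $t_{n+1}$ of $t_n$. A player who cannot move loses.

In an infinite play, an \emph{$i$-thread} is a sequence $(a_n\mid n\geq m)$ with $a_n\in A^i_{t_n}$ such that each $a_{n+1}$ is the $t_{n+1}$-coordinate of the witness for $a_n$. Builder wins the play if the end $t_0t_1\dots$ lies in $\Psi_i$ for every $i$ for which there is an $i$-thread. Otherwise Pathfinder wins.

A thread is determined by $m$ and $a_m$, and it is a closed condition on plays that given $m$ and $a_m$ start an $i$-thread. Hence the winning condition is Borel, and one of the players has a winning strategy. Proposition~\ref{pro:system} is therefore immediate from the next two lemmas.

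\begin{lem}\label{lem:builder}
If Builder has a winning strategy, then the $M_i$ have an $\A$-system.
\end{lem}

\begin{proof}
For each node $t$ there is exactly one way to reach $t$ when Builder follows the strategy. So the strategy defines sets $S_i\subseteq E$ satisfying (\ref{eq:A}), together with claims and witnesses at all nodes.

Suppose that some $S_i$ does not span $M_i$. Then there is a $\Psi_i^c$-covector $(y,w)$ whose support is non-empty and disjoint from $S_i$. Pick $e\in\supp y$, say $e\in E_t$, and let $t_0\dots t_n$ be the path from $r$ to $t$. Take the elements provided by (B4) for $e$, with coordinates $x$ in $E$ and $u_s$ in $U_s^i$. Add up the equations (\ref{eq:orth}) at $t_0,\dots,t_n$. The terms $u_{t_j}\cdot w_{t_j}$ cancel, and $e$ is the only element of $E$ at which both $x$ and $y$ are non-zero. Thus
\[
x_ey_e+\sum_s u_s\cdot w_s=0,
\]
where $s$ ranges over the children of $t_0,\dots,t_n$ that are off the path. As $x_ey_e\neq0$, there is a node $s$ with a claim $a\in A^i_s$ such that $a\cdot w_s\neq0$.

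Let $(x',a,(u'_{s'}))$ be the witness for $a$. Since $\supp x'\subseteq S_i$, equation (\ref{eq:orth}) at $s$ reads
\[
a\cdot w_s=\sum_{s'\in\ch(s)}u'_{s'}\cdot w_{s'} .
\]
So $u'_{s'}\cdot w_{s'}\neq0$ for some child $s'$ of $s$, and then $u'_{s'}\in A^i_{s'}$.

Repeating this step gives a ray on which $w$ is nowhere zero, and an $i$-thread in the play that follows this ray. The end of the ray is an end of the covector $(y,w)$, so it does not lie in $\Psi_i$. Hence Builder loses this play, a contradiction.
\end{proof}

\begin{lem}\label{lem:pathfinder}
If Pathfinder has a winning strategy, then there is a set $X\subseteq E$ with $\partial X\cap\bigcap_i\Psi_i=\emptyset$ such that the $M_i.X$ have no $\A$-system.
\end{lem}

\begin{proof}
Let $\sigma$ be a winning strategy. Let $T'$ be the set of nodes that are reached in at least one play in which Pathfinder follows $\sigma$. This is a subtree containing $r$. Put $X=\bigcup_{t\in T'}E_t$.

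Let $\omega=t_0t_1\dots$ be an end in $\partial X$. All its nodes lie in $T'$. For each $n$, the set of positions that are consistent with $\sigma$ and in which round $n$ is about to begin at $t_n$ is non-empty. It is also finite, since the parts $E_t$, the sets $\ch(t)$ and the spaces $U^i_t$ and $V_t^i$ are finite. By K\"onig's infinity lemma, some infinite play consistent with $\sigma$ follows $\omega$. Pathfinder wins that play, so $\omega\notin\Psi_i$ for some $i$. This shows that $\partial X\cap\bigcap_i\Psi_i=\emptyset$.

Now suppose that $(S_1,\dots,S_k)$ is an $\A$-system for the $M_i.X$. We use it to defeat $\sigma$. Fix $i$, and enumerate $X\sm S_i$ as $e_1,e_2,\dots$. Since $S_i\cup(E\sm X)$ spans $M_i$, for each $m$ there is a $\Psi_i$-vector $(x^m,u^m)$ of $M_i$ with
\[
e_m\in\supp x^m\subseteq (S_i+e_m)\cup(E\sm X).
\]
For every node $s$ put
\[
A^i_s=\{u^m_s\mid e_m\notin E^s\}\sm\{0\}.
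\]
For $a\in A^i_s$, let the \emph{index} of $a$ at $s$ be the least $m$ with $e_m\notin E^s$ and $u^m_s=a$.

At a node $t\in T'$, Builder plays the sets $S_i\cap E_t$ and the sets $A^i_s$ for $s\in\ch(t)$. As the witness for a claim $a\in A^i_t$ of index $m$, Builder plays the local part of $(x^m,u^m)$ at $t$. This satisfies (B3), because $E_t\subseteq X$ and $e_m\notin E^t$. Condition (B4) for $e=e_m$ is satisfied by the local parts of $(x^m,u^m)$ at $t_0,\dots,t_n$. Indeed, these nodes lie in $T'$, and $e_m\notin E^s$ for each child $s$ off the path.

When Pathfinder answers according to $\sigma$, the play stays in $T'$, by the definition of $T'$. So Builder can always move. Since $\sigma$ is winning, the play is infinite; let it follow $\omega=t_0t_1\dots$.

Suppose that it has an $i$-thread $(a_n)$, and let $m_n$ be the index of $a_n$ at $t_n$. Then $a_{n+1}=u^{m_n}_{t_{n+1}}$ and $e_{m_n}\notin E^{t_{n+1}}$, so $m_{n+1}\leq m_n$. Hence $m_n$ is eventually constant, say equal to $m$. Then $u^m_{t_n}\neq0$ for all large $n$. So $\omega$ is an end of the $\Psi_i$-vector $(x^m,u^m)$, and $\omega\in\Psi_i$. Thus Builder wins the play, contrary to the choice of $\sigma$.
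\end{proof}

\subsection{Incomparable sets of ends}

For a family as in Theorem~\ref{thm:pc}, the two parts of Theorem~\ref{thm:compact} together lead to sets on which every member is finitary or co-finitary. We now show that for complementary sets of ends, such sets need not detect whether there is a packing.

\begin{proof}[Proof of Proposition~\ref{pro:tight}]
Let $T$ be the binary tree of finite $0$--$1$ words, and let $E_t=\{a_t,b_t\}$. Let $\Psi_1$ be the set of ends that are eventually $0$, and $\Psi_2=\Psi_1^c$. Both sets are dense. Let $G_1$ and $G_2$ be copies of $T$ with edge set $E$. In $G_1$ the edge $a_t$ joins $t$ to $t0$ and $b_t$ joins $t$ to $t1$. In $G_2$ these roles are exchanged.

We specify $M_i$ by its dual presentation over $\F_2$. Take $U_t=\F_2$ for $t\neq r$. The space at $t$ consists of the triples $(\delta f,f(t),(f(t0),f(t1)))$ for $f\colon\{t,t0,t1\}\to\F_2$. Here $\delta f$ assigns to an edge of $G_i$ the sum of the values at its endvertices, and the middle coordinate is omitted at the root. The supports of the $\Psi_i^c$-covectors are then the edge boundaries in $G_i$ of the vertex sets that have no end of $\Psi_i$ in their closure. It follows that
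\begin{equation}\label{eq:span}
\begin{minipage}[c]{0.85\textwidth}
a set $S$ spans $M_i$ if and only if every component of the subgraph $(V(T),S)$ of $G_i$ contains a ray belonging to an end in $\Psi_i$.
\end{minipage}
\end{equation}

Suppose that $(S_1,S_2)$ is a packing. We show by induction on the depth of $t$ that each $S_i$ contains exactly one element of $E_t$. By induction, the component of $t$ in $(V(T),S_i)$ consists of a path ending at $t$ and of descendants of $t$. It is infinite by (\ref{eq:span}), so $S_i$ meets $E_t$. As $S_1$ and $S_2$ are disjoint, the assertion follows.

By the definition of $G_1$ and $G_2$, the two edges chosen at $t$ lead to the same child. So the component of $r$ is one and the same ray for $i=1$ and $i=2$. By (\ref{eq:span}) its end lies in $\Psi_1\cap\Psi_2=\emptyset$, a contradiction.

Now let $\partial X\subseteq\Psi_1$ or $\partial X\subseteq\Psi_2$. Call a node $s$ \emph{free} if $E^s\cap X=\emptyset$. As the complement of $\partial X$ is dense, every node has a free descendant. At each node $t$ that is not free, choose a child on a shortest path from $t$ to a free descendant, and put the edge of $G_i$ from $t$ to this child into $S_i$. The sets $S_1$ and $S_2$ are disjoint, and $S_i\cup(E\sm X)$ spans $M_i$ by (\ref{eq:span}). So the sets $S_i\cap X$ form a packing of $M_1.X$ and $M_2.X$.
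\end{proof}

\section{Packing/Covering}\label{sec:pc}

We now deduce Theorem~\ref{thm:pc} and Corollary~\ref{cor:int}. A set $P$ is a \emph{wave} of a family $(M_i)$ if the $M_i|P$ have a packing. A set $C$ is a \emph{cowave} if the $M_i.C$ have a covering. The following lemma comes from~\cite[Section 4]{BCpc}, where it is proved for waves. We include the argument in a form that covers cowaves as well.

\begin{lem}\label{lem:wave}
Let $M_1,\dots,M_k$ be matroids on $E$.
\begin{enumerate}[\rm(i)]
\item There is a wave $P$ such that $(M_i/P)$ has no non-empty wave.
\item There is a cowave $C$ such that $(M_i\sm C)$ has no non-empty cowave.
\end{enumerate}
\end{lem}

\begin{proof}
Call $P$ an \emph{$\A$-wave} if the $M_i|P$ have an $\A$-system. Well-order all $\A$-waves as $(P_\alpha)$, and choose an $\A$-system $(S_i^\alpha)$ on each $P_\alpha$. Put
\[
P=\bigcup_\alpha P_\alpha,\qquad S_i=\bigcup_\alpha\Big(S_i^\alpha\sm\bigcup_{\beta<\alpha}P_\beta\Big).
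\]
Then (\ref{eq:A}) holds on $P$, and induction on $\alpha$ gives $P_\alpha\subseteq\cl_{M_i}(S_i)$. So $P$ is the largest $\A$-wave.

If $P'$ is an $\A$-wave of $(M_i/P)$, with system $(S_i')$, then the sets $S_i\cup S_i'$ show that $P\cup P'$ is an $\A$-wave of $(M_i)$. Hence $P'=\emptyset$.

Taking for $\A$ the sets of size at most one gives (i). Taking all proper subsets, and the matroids $M_i^*$, gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pc}]
Let $M_i$ be a $\Psi_i$-matroid, where $\Psi_i\in\{\Psi,\Psi'\}$. By Lemma~\ref{lem:basic}, every minor of $M_i$ below is again a $\Psi_i$-matroid.

Choose a cowave $C$ as in Lemma~\ref{lem:wave}(ii), and put $N_i=M_i\sm C$. It suffices to show that the $N_i$ have a packing. By Theorem~\ref{thm:compact}(i), we need only find a packing of the $N_i.X$ for a given set $X\subseteq E\sm C$ with
\[
\partial X\cap\Psi=\emptyset .
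\]

Choose a wave $P$ of $(N_i.X)$ as in Lemma~\ref{lem:wave}(i), and put
\[
L_i=(N_i.X)/P=N_i.(X\sm P).
\]
Then $(L_i)$ has no non-empty wave. We claim that the $L_i$ have a covering. This will complete the proof. Indeed, $X\sm P$ is then a cowave of $(N_i)$, and hence empty, so that $X=P$ is a wave of $(N_i.X)$.

By Theorem~\ref{thm:compact}(ii), we need only find a covering of the $L_i|Y$ for a given set $Y\subseteq X\sm P$ with $\partial Y\subseteq\Psi'$. As $Y\subseteq X$, we have
\[
\partial Y\subseteq\Psi'\sm\Psi .
\]
By Lemma~\ref{lem:basic}(ii), the matroid $L_i|Y$ is finitary if $\Psi_i=\Psi$ and co-finitary if $\Psi_i=\Psi'$. So the family $(L_i|Y)$ satisfies Packing/Covering, by Theorem~\ref{thm:Joo}. The packing side of the resulting partition is a wave of $(L_i)$, and is therefore empty. Thus the $L_i|Y$ have a covering, as claimed.
\end{proof}

If $\Psi=\Psi'$, then $\partial Y=\emptyset$ and so $Y$ is finite. In that case Theorem~\ref{thm:Joo} is not needed, and the proof reduces the infinite theorem directly to the rank formula for the union of finite matroids.

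\begin{proof}[Proof of Corollary~\ref{cor:int}]
By~\cite[Proposition 3.6]{BCpc}, the conclusion holds if and only if the pair $(M,N^*)$ satisfies Packing/Covering. Now $N^*$ is a $\Phi^c$-matroid, and by assumption $\Psi\subseteq\Phi^c$ or $\Phi^c\subseteq\Psi$. So Theorem~\ref{thm:pc} applies.
\end{proof}

\section{Tree packing in locally finite graphs}\label{sec:graphs}

It remains to prove Theorem~\ref{thm:graphs}. Let $G$ be connected and locally finite, and let $\Psi$ be a Borel set of its ends. By~\cite{BCdet}, the circuits of $M_\Psi(G)$ are the edge sets of the topological circles all of whose ends lie in $\Psi$. Its cocircuits are the minimal non-empty cuts whose closure contains no end in $\Psi$.

We use the following tree $T$. Fix a vertex $v_0$, and let $B_n$ be the set of vertices at distance less than $n$ from $v_0$. The nodes $t$ of depth $n$ correspond to the components $K_t$ of $G-B_n$. A node $s$ of depth $n+1$ is a child of $t$ if $K_s\subseteq K_t$. Let $P_t$ be the set of vertices of $K_t$ at distance exactly $n$ from $v_0$, and let $N_t$ be the set of neighbours of $K_t$ in $B_n$. These sets are finite, and $N_s\subseteq P_t$ for $s\in\ch(t)$. Let $E_t$ consist of the edges with one endvertex in $P_t$ and the other in $P_t\cup N_t$.

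The sets $E_t$ partition $E(G)$, and $E^t$ is the set of all edges with an endvertex in $K_t$. The end spaces of $T$ and $G$ are canonically homeomorphic. Under this identification, $\partial X$ is the set of ends in the closure of $X$.

\begin{lem}\label{lem:graph}
$M_\Psi(G)$ is a $\Psi$-matroid over $T$.
\end{lem}

\begin{proof}
We describe the dual presentation, over $\F_2$. Let $U_t$ be the space of functions $N_t\to\F_2$ modulo constant functions, with any basis. For a function $f$ on vertices, let $\delta f(vv')=f(v)+f(v')$. The space at $t$ consists of the triples
\[
\big(\delta f|E_t,\ [f|N_t],\ ([f|N_s])_{s\in\ch(t)}\big)\qquad\text{with } f\colon N_t\cup P_t\to\F_2 .
\]

Every function $f\colon V(G)\to\F_2$ gives a covector. Conversely, every covector arises in this way. To see this, choose a local function at each node, and working away from the root add a constant to the function at $s$ so that it agrees on $N_s$ with the function at the parent of $s$. These functions combine to a function on $V(G)$.

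If $\delta f$ vanishes on $E^t$, then $f$ is constant on $K_t\cup N_t$. In that case the local parts of its covector vanish at $t$ and at all descendants of $t$. So the ends of the covector are exactly the ends in $\partial(\supp\delta f)$. Hence the supports of the $\Psi^c$-covectors are the cuts whose closure contains no end in $\Psi$, and the matroid presented has the same cocircuits as $M_\Psi(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By Lemma~\ref{lem:graph}, Theorems~\ref{thm:pc} and~\ref{thm:compact} apply to $k$ copies of $M=M_\Psi(G)$. The first of them gives (iii).

Suppose that $\partial X\cap\Psi=\emptyset$. Then no cut contained in $X$ has an end of $\Psi$ in its closure. So the cocircuits of $M.X$ are precisely the bonds of $G.X$, and the bases of $M.X$ are the ordinary spanning trees of $G.X$. Thus (i) follows from Theorem~\ref{thm:compact}(i).

Suppose that $\partial X\subseteq\Psi$. Then every topological circle whose edges lie in $X$ has all its ends in $\Psi$. So a subset of $X$ is independent in $M$ if and only if it contains the edge set of no topological circle, that is, if and only if it extends to a topological spanning tree. Thus (ii) follows from Theorem~\ref{thm:compact}(ii).
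\end{proof}

\end{document}
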